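# Exact strong-disorder law for the quasiparticle mobility edge of the two-dimensional Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the low-frequency fluctuation operator expansion of the half-filled two-dimensional Bose-Hubbard model with strong Gaussian disorder $W$. The logarithms of the frequencies converge to the edge lengths of the minimal spanning tree of a Poisson process, and the lowest mobility edge converges to a continuum percolation threshold. This gives the decay of the edge with exact constants. It is exponential up to a factor $\sqrt{\ln W}$ in the exponent when the interaction is comparable to the disorder, but only stretched exponential at fixed interaction. In the thermodynamic limit we prove that the lowest modes are extended at every disorder strength, and that the speed of sound obeys the same law.

## I. Introduction

The localization of excitations of disordered two-dimensional bosons has mostly been studied by expanding about a mean-field state. An analogy with phonons suggests a localization length of order $\exp(\mathrm{const}/\omega^2)$ [1]. Numerical work has found a mobility edge (ME) that closes in the Bose glass for binary disorder [2], and a delocalized lowest Goldstone mode in a particle-hole symmetric superfluid [3].

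For Gaussian disorder at half filling, Geißler and Pupillo [4] evaluated the fluctuation operator expansion (FOE) on lattices of up to $40\times40$ sites. They fitted the lowest ME by $\omega_c=\omega_0e^{-W/\Omega}$ and observed that this fit, if extrapolated, excludes a fully localized quasiparticle phase. A follow-up [5] reports a mean-field Bose-glass transition at finite $W$. We know of no derivation of the decay law or of its extrapolation.

Here we treat the same model without truncating the local basis. We prove that $\ln(t/\omega_c)\simeq\Gamma$ at strong disorder, where

$$
\Gamma=\begin{cases}\dfrac{r_c}{8\sigma}\,\dfrac Wt\sqrt{\ln (W/t)}, & U/W\text{ fixed},\\[2mm] \dfrac{2^{1/4}r_c}{4}\,\dfrac{\sqrt{UW}}t\,[\ln (W/t)]^{5/4}, & U\text{ fixed}.\end{cases}\tag{1}
$$

The constant $r_c$ is a percolation threshold and $\sigma$ is an explicit function of $U/W$. The first prefactor is $0.4645$ for hard-core bosons, and the second is $0.4407$. The exponential law is thus nearly right for $U\gtrsim W$, but fails at every fixed $U$ as $W\to\infty$. Its qualitative consequence does hold: extended modes survive at all $U$ and $W$.

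Several ingredients have precedents. Exponentially weak coupling between rare ordered sites appears in the mean-field theory of superconductors [6]. The role of percolation goes back to critical-path analysis [7], and cluster modes occur in renormalization treatments of random spring networks [8]. What is new is their controlled derivation from the self-consistent FOE, and the resulting laws.

Sections II and III introduce the model and the FOE. Section IV obtains the modes and the ME in a finite-size scaling limit, and Sec. V treats the thermodynamic limit. Section VI states the scope of the results. Two lemmas are proved in the Supplemental Material.

## II. Model

On the $L\times L$ torus we consider

$$
H=\sum_x e_x(n_x)-t\sum_{\langle x,y\rangle}(b_x^\dagger b_y+\text{h.c.}),\qquad e_x(n)=\mu_xn+\tfrac U2n(n-1).\tag{2}
$$

Here $\mu_x=\epsilon_x-\mu$, and the $\epsilon_x$ are independent centered Gaussians of standard deviation $W$. The value $U=\infty$ denotes hard-core bosons. We set $t=1$, and write $J$ for the adjacency matrix and $|x-y|$ for the $\ell^1$ distance.

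The Gutzwiller state is a product state of minimal energy, which can be chosen with nonnegative amplitudes. Its factor at $x$ is the ground state of $e_x(n)-h_x(b+b^\dagger)$, where $h=J\phi$ and $\phi_x=\langle b_x\rangle$. Hence $\phi$ is either zero or everywhere positive. We choose $\mu$ so that the disorder-averaged filling is $1/2$.

Let $\varrho$ and $\bar\Phi$ be the standard normal density and its upper tail. We study $W\to\infty$ in two regimes, each with a length $\ell$.

**Regime I.** Here $U=uW$ with $u\in(0,\infty]$ fixed. Define $s$, $\sigma$ and $\ell$ by

$$
\sum_{j\ge0}\bar\Phi(s+uj)=\tfrac12,\qquad \sigma=\sum_{j\ge0}(j+1)\varrho(s+uj),\qquad \ell=\frac{W}{4\sigma\sqrt{\ln W}}.
$$

For $u=\infty$ only $j=0$ contributes, so $\sigma=(2\pi)^{-1/2}$.

**Regime II.** Here $U<\infty$ is fixed. We put $s=-\mu/W$ and $\ell=\frac12(UW)^{1/2}(2\ln W)^{1/4}$.

Join two points of a planar Poisson process of unit intensity when their $\ell^1$ distance is at most $r$, and let $r_c$ be the percolation threshold. This is the model of overlapping aligned squares, for which $r_c^2/2\approx1.09884$ [9]. In both regimes Eq. (1) reads

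$$
\Gamma=\tfrac12r_c\,\ell\ln W .\tag{3}
$$

In a square of side $M$, the following hold with probability tending to one as $M\to\infty$ [10].

- **(P1)** For $r<r_c$, all clusters have diameter $O(\ln M)$. The same holds on a torus.
- **(P2)** For $r>r_c$, one cluster crosses the square and all others have diameter below $M/100$.

Positive constants $C,c$ may change between occurrences. We write $X\lesssim Y$ for $X\le W^{o(\ell)}Y$, uniformly in $L$. This absorbs all powers of $W$.

## III. Fluctuation operator expansion

Consider one site in a field $h>0$, and let $m$ minimize $e_x$. Put

$$
g_\pm=e_x(m\pm1)-e_x(m),\qquad g=\min g_\pm,\qquad \chi=\frac{m+1}{g_+}+\frac m{g_-},
$$

omitting forbidden transitions. Then $1/\chi\le g\le|\mu_x|$. The transverse and longitudinal susceptibilities are $\chi^\perp=\phi/h$ and $\chi^\parallel=d\phi/dh$.

**Lemma 1.** Let $\lambda=2+|\mu_x|+h$. With $C$ depending only on a lower bound for $U$:

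- (a) $\phi^2\le\langle n\rangle\le C(1+|\mu_x|+h^{2/3})$ and $\phi\ge h/[2(g+h)]$.
- (b) $\chi(1-4h^2\chi^2)\le\chi^\perp\le\chi$ and $\chi^\parallel\le(1-h^2\lambda^{-C})\chi^\perp$.
- (c) The local excitation gap is at least $(g+h)\lambda^{-C}$.

Let $|i\rangle$ be the real local eigenstates and $\mathsf E_x=\mathrm{diag}(E_i-E_0)_{i>0}$. Define vectors with components $i>0$,

$$
\mathbf a_x=\langle i|b+b^\dagger|0\rangle,\qquad \mathbf c_x=\langle i|b^\dagger-b|0\rangle,\qquad \mathbf N_x=\langle i|n|0\rangle .
$$

The sum $A$ of the normal and anomalous blocks of the FOE matrix [4, Eqs. (2)–(4)] is given by

$$
q\cdot Aq=\sum_xq_x\cdot\mathsf E_xq_x-\sum_{x,y}J_{xy}(\mathbf a_x\cdot q_x)(\mathbf a_y\cdot q_y).
$$

Their difference $B$ has $\mathbf c$ in place of $\mathbf a$. For a mode with amplitudes $\mathbf u,\mathbf v$, the vectors $p=\mathbf u+\mathbf v$ and $q=\mathbf u-\mathbf v$ obey $Bp=\omega q$ and $Aq=\omega p$. The squared frequencies $\omega_0^2\le\omega_1^2\le\dots$ are therefore the min-max values of $\mathfrak b/\mathfrak m$, where

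$$
\mathfrak b(p)=p\cdot Bp,\qquad \mathfrak m(p)=p\cdot A^{-1}p .
$$

Commuting $n$ with the local Hamiltonian gives $\mathsf E\mathbf N=h\mathbf c$. Direct evaluation gives $\mathbf c\cdot\mathbf N=\phi$, and perturbation theory gives $\mathbf a\cdot\mathsf E^{-1}\mathbf a=\chi^\parallel$. Decompose $p_x=\theta_x\mathbf N_x+p'_x$ with $\mathbf c_x\cdot p_x'=0$, so that $\theta$ is the local phase. Using $h=J\phi$ we obtain

$$
\mathfrak b(p)=\sum_xp'_x\cdot\mathsf E_xp'_x+\mathcal E(\theta),\qquad \mathcal E(\theta)=\sum_{\langle x,y\rangle}\phi_x\phi_y(\theta_x-\theta_y)^2 .\tag{4}
$$

In particular, $p=\mathbf N$ is the Goldstone mode, with $\omega_0=0$.

The matrix $\mathcal B=\mathrm{diag}(1/\chi^\perp)-J$ satisfies $(\phi\theta)\cdot\mathcal B(\phi\theta)=\mathcal E(\theta)$, so $\mathcal B\ge0$. If $\phi\equiv0$, the same inequality holds with $\chi^\perp=\chi$, by minimality. Thus $\chi_x^\perp\chi_y^\perp\le1$ for neighbors $x,y$, and Lemma 1(a) gives

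$$
(g_x+h_x)(g_y+h_y)\ge\frac14,\qquad \phi_x\ge\frac{\min(1,\phi_y)}{2+2|\mu_x|}.\tag{5}
$$

Let $\Lambda_x=\max_y2^{-|x-y|}(2+|\mu_y|)$. Lemma 1(a) implies $\phi_x\le C\Lambda_x+h_x/16$. Evaluating this where $\phi/\Lambda$ is largest yields $\phi_x,h_x\le C\Lambda_x$.

Lemma 1 and Eq. (5) now give $\mathsf E_x\ge\Lambda_x^{-C}$ and $|\mathbf a_x|,|\mathbf c_x|\le\Lambda_x^C$. Together with $\mathbf c\cdot\mathbf N=\phi$ and $\mathbf N\cdot\mathsf E\mathbf N=h\phi$, they also give

$$
\Lambda_x^{-C}\phi_x\le h_x,\ |\mathbf N_x|\le\Lambda_x^C\phi_x .\tag{6}
$$

For $f_x=\mathbf a_x\cdot q_x$ we have $f_x^2\le\chi_x^\parallel\,q_x\cdot\mathsf E_xq_x$. Also $|f\cdot Jf|\le\sum_x f_x^2/\chi^\perp_x$, because $\mathcal B\ge0$. Lemma 1(b) therefore implies

$$
\bigoplus_x h_x^2\Lambda_x^{-C}\mathsf E_x\le A\le2\mathsf E .\tag{7}
$$

Using $\mathbf N\cdot\mathsf E^{-1}\mathbf N\ge|\mathbf N|^4/(h\phi)$ for the lower bound, we conclude that

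$$
\mathfrak m(\theta\mathbf N)\ge\sum_x\Lambda_x^{-C}\phi_x^2\theta_x^2,\qquad \mathfrak m(p)\le\sum_x\Lambda_x^C\left(\theta_x^2+\phi_x^{-2}|p_x'|^2\right).\tag{8}
$$

## IV. Localization characteristics

Following Ref. [4], we characterize a mode by its weights $w_x=|\mathbf v_x|^2/|\mathbf v|^2$ and its fractal dimension $D=-\log_{L^2}\sum_xw_x^2$.

At strong disorder we also use the following notions.

- The *support* of a mode is $\{x:w_x\ge W^{-\sqrt\ell}\}$.
- A mode is *soft* if $0<\omega\le W^{-\sqrt\ell}$.
- A mode is *spanning* if its support has diameter at least $L/4$.
- The finite-size ME $\omega_c$ is the highest frequency of a spanning soft mode.

The threshold only separates powers of $W$ from exponentially small quantities. Any exponent that diverges and is $o(\ell)$ would give the same results.

### A. Condensate puddles

We define a set $P$ of *puddles* from the disorder alone. In regime I it contains one endpoint, chosen by a fixed rule, of every edge with $\chi_x\chi_y>1$. In regime II it consists of the sites with $\chi_x>Ws/4$.

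**Lemma 2.** Fix $M$. Let $Q$ be the torus of side $\lfloor M\ell\rfloor$, or a square of that side in a larger torus. As $W\to\infty$, the set $(P\cap Q)/\ell$ converges in law to a Poisson process of unit intensity. Moreover, the following hold on an event of probability tending to one that depends only on the disorder in $Q$ and on its outer boundary.

- (a) For $x\in Q$ and $z\in P\cap Q$, we have $|\mu_x|\le W\ln W$, $\phi_z\ge W^{-C}$ and $\phi_x\gtrsim W^{-|x-z|}$.
- (b) The restriction of $\mathrm{diag}(1/\chi)-J$ to $Q\setminus P$ is at least $W^{-C}$. Its inverse satisfies $0\le G_{xy}\lesssim W^{-|x-y|}$.

Since $\phi_x\le\chi_x(J\phi)_x$, part (b) gives

$$
\phi_x\lesssim W^{-\mathrm{dist}(x,P\cup\partial Q)}\max\phi ,\tag{9}
$$

where the maximum is over $Q$ and its outer boundary.

### B. Finite-size scaling limit

Let $k=|P|$, and let $r_1\ge\dots\ge r_{k-1}$ be the edge lengths of a minimal spanning tree of $P$. Delete the $j$ longest edges. Let $P_j^+$ and $P_j^-$ be the two components that the $j$th edge had joined, and put $P_j=P_j^+\cup P_j^-$.

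**Theorem 1.** Let $W\to\infty$ in either regime, with $L=\lfloor M\ell\rfloor$ and $M$ fixed. With probability tending to one, either $P$ is empty or the following hold.

- (a) There are exactly $k-1$ soft modes, with $\omega_j=W^{-r_j/2+o(\ell)}$. All higher frequencies exceed $W^{-C}$.
- (b) The support of mode $j$ contains $P_j$, where $w_z\ge W^{-C}$, and lies within distance $o(\ell)$ of $P_j$. Its phase is asymptotically constant on $P_j^+$ and on $P_j^-$, with opposite signs.

*Proof.* By Lemma 2, outside an event of arbitrarily small probability, $k$ is bounded and the distances between puddles differ from zero and from each other by at least $c\ell$. Also $\Lambda_x\le W^2$ everywhere. We call a quantity *negligible* if it is at most $W^{-c'\ell}$ for some $c'>0$.

*Step 1: the amplitude sector is stiff.* By Lemma 1(b) and Eq. (6),

$$
\mathcal A:=\mathrm{diag}(1/\chi^\parallel)-J\ \ge\ \mathcal A':=\mathcal B+W^{-C}1_P .
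$$

Split a function $f$ into $f_P$ and $f_{\rm out}$. Since $\mathcal B\ge0$, we have $|f_P|^2\le W^C\mathcal A'(f)$. Lemma 2(b) and $\chi^\perp\le\chi$ give

$$
W^{-C}|f_{\rm out}|^2\le\mathcal A'(f_{\rm out})\le2\mathcal A'(f)+W^C|f_P|^2 .
$$

Hence $\mathcal A\ge W^{-C}$. Combining this with $\mathcal A\ge\mathrm{diag}(1/\chi^\parallel)-4$ gives $\mathcal A\ge W^{-C}\mathrm{diag}(1/\chi^\parallel)$. The argument for Eq. (7) then yields $A\ge W^{-C}\mathsf E$, so $\|A^{-1}\|\le W^C$.

*Step 2: reduction to the puddles.* Let $\mathbf N^z$ be $\mathbf N$ restricted to the Voronoi cell of $z\in P$. For $\vartheta\in\mathbb R^P$ put

$$
\mathbf N\vartheta=\sum_z\vartheta_z\mathbf N^z,\qquad \mathcal G(\vartheta)=\sum_{z,z'}W^{-|z-z'|}(\vartheta_z-\vartheta_{z'})^2 .
$$

By Eq. (9), an edge between the cells of $z$ and $z'$ has $\phi_x\phi_y\lesssim W^{-|z-z'|}$. By Lemma 2(a), every edge of a shortest path from $z$ to $z'$ has $\phi_x\phi_y\gtrsim W^{-|z-z'|}$. For any $p$ and $\vartheta=\theta|_P$ it follows that

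$$
\mathfrak b(\mathbf N\vartheta)\lesssim\mathcal G(\vartheta)\lesssim\mathfrak b(p).\tag{10}
$$

If $\theta$ vanishes on $P$, then Eqs. (4), (6) and Lemma 2(b) give $|p|^2\le W^C\mathfrak b(p)$. Applying this to $p-\mathbf N\vartheta$ yields

$$
|p-\mathbf N\vartheta|^2\lesssim\mathfrak b(p).\tag{11}
$$

Finally, Eq. (8) and Step 1 show that $\mathfrak m(\mathbf N\vartheta)/|\vartheta|^2$ lies between $W^{-C}$ and $W^C$.

By min-max, $\omega_k\ge W^{-C}$. For $j<k$, $\omega_j^2$ equals the $j$th nonzero eigenvalue of $\mathcal G$ up to a factor $W^{o(\ell)}$.

That eigenvalue is $W^{-r_j}$ up to constants. Indeed, deleting $j$ tree edges leaves $j+1$ components at mutual distances at least $r_j$, and functions constant on them give the upper bound. Deleting $j-1$ edges leaves $j$ trees with edges of length at most $r_j$, and functions of zero mean on each give the lower bound. This proves (a).

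*Step 3: the mass matrix is nearly diagonal.* Let $K_{zz'}=\mathbf N^z\cdot A^{-1}\mathbf N^{z'}$. Put $y=A^{-1}\mathbf N^z$ and $f_x=\mathbf a_x\cdot y_x$. Then $|f|\le W^C$, and the equation for $y$ implies

$$
|f_x|\le W^C\phi_x+\chi_x(J|f|)_x .
$$

Lemma 2(b) and Eq. (9) give $|f_x|\lesssim W^{-\mathrm{dist}(x,P)}$, which is negligible on cell boundaries. The restriction of $y$ to the cell of $z$ therefore solves $Ay=\mathbf N^z$ up to a negligible error. By Step 1 it differs negligibly from $y$. Thus $K_{zz'}$ is negligible for $z\ne z'$, while $W^{-C}\le K_{zz}\le W^C$.

*Step 4: eigenvectors.* Normalize mode $j$ by $\mathfrak m(p)=1$. By Eq. (11), $p-\mathbf N\vartheta$ is negligible, so $W^{-C}\le|\vartheta|\le W^C$. By Eq. (10), $\vartheta$ is constant up to negligible errors on each component left by deleting $j$ edges.

Let $S$ be a component left by deleting only $j-1$ edges. The eigenvalue equation and Cauchy–Schwarz give

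$$
|\mathfrak m(\mathbf N1_S,p)|\le\omega_j^{-1}\,\mathfrak b(\mathbf N1_S)^{1/2}\lesssim W^{(r_j-r_{j-1})/2}.
$$

For $j=1$ the left side vanishes. By Step 3, $\sum_{z\in S}K_{zz}\vartheta_z$ is negligible.

Hence $\vartheta$ is negligible on every $S\ne P_j$. On $P_j^\pm$ its two values have opposite signs and moduli at least $W^{-C}$. Since $q=\omega A^{-1}p$ is negligible, $\mathbf v=\frac12\mathbf N\vartheta$ up to a negligible error. Equations (6) and (9) now give (b). ∎

**Corollary.** For every $\eta>0$,

$$
\lim_{M\to\infty}\liminf_{W\to\infty}\ \mathbb P\Big(e^{-(1+\eta)\Gamma}\le\omega_c\le e^{-(1-\eta)\Gamma}\Big)=1 .
$$

In the same limit, every soft mode with $\omega\ge e^{-(1-\eta)\Gamma}$ has a support of diameter at most $C_\eta\,\ell\ln M$.

*Proof.* The set $P_j$ is a cluster of $P$ at connection distance $r_j$. If $r_j\le(1-\eta/2)r_c\ell$, then (P1) bounds its diameter. This gives the last claim and the upper bound on $\omega_c$.

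At distance $(1+\eta/2)r_c\ell$, (P2) applied to a square of side $L/2$ provides a cluster of diameter at least $L/3$. This cluster equals $P_j$, where $j$ labels its longest tree edge. Mode $j$ is therefore spanning, and Theorem 1(a) with Eq. (3) gives the lower bound. ∎

The finite-size scaling of the ME in this limit is thus that of continuum percolation. Universality then suggests $\nu=4/3$, compared with $\nu\approx1.1$ fitted at moderate disorder [4]. We do not prove this exponent.

## V. Thermodynamic limit

We now take $L\to\infty$ first.

**Theorem 2.** Fix $U\in(0,\infty]$ and $W>0$. With probability tending to one as $L\to\infty$:

- (a) $\omega_j=L^{-1+o(1)}\sqrt j$, uniformly for $1\le j<L^2$.
- (b) For fixed $\kappa>0$, every mode with $1\le j\le L^{2-\kappa}$ has $\max_xw_x\le jL^{-2+o(1)}$. Hence $D\ge1-\log_{L^2}j-o(1)$.
- (c) In either regime, for every $\eta>0$ and all $W\ge W_0(\eta)$,
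$$
e^{-(1+\eta)\Gamma}\le L\omega_1\le e^{-(1-\eta)\Gamma}.
$$

In particular, the lowest modes have $D\to1$ at every disorder strength.

*Proof of (a).* The chemical potential is bounded uniformly in $L$ (Sec. S2), so $\max\Lambda_x=O(\sqrt{\ln L})$.

An edge has $g_x,g_y\le1/4$ with a probability bounded away from zero. By Eq. (5) and Lemma 1(a), one of its endpoints then has $\phi\ge1/4$. With probability tending to one, every site is within distance $C\sqrt{\ln L}$ of such an edge. Iterating Eq. (5) gives $\min\phi\ge L^{-o(1)}$.

By Eqs. (4) and (8), the $\omega_j^2$ therefore agree with the eigenvalues of the lattice Laplacian up to factors $L^{o(1)}$. Those eigenvalues are of order $j/L^2$.

*Proof of (b).* Equation (7) gives $\|A^{-1}\|\le L^{o(1)}$. For a mode of frequency $\omega$, Eqs. (4) and (6) then imply

$$
\|\nabla\theta\|^2+|p'|^2+\omega^2\|\theta\|^2\le L^{o(1)}\omega^2|p|^2 .
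$$

Cauchy–Schwarz in Fourier space gives

$$
\theta_x^2\le\big[(L\omega)^{-2}+C\ln L\big]\big(\omega^2\|\theta\|^2+\|\nabla\theta\|^2\big).
$$

Hence $|p_x|^2\le L^{o(1)}\omega^2|p|^2$. Since $|q|\le L^{o(1)}\omega|p|$, the same bound holds for $\mathbf v=(p-q)/2$.

*Proof of (c).* Use blocks $Q$ of side $d=\lfloor M\ell\rfloor$, with concentric enlargements $2Q$ and $3Q$. Put $r_\pm=(1\pm\eta/2)r_c\ell$. Call $Q$ *good* if:

- the event of Lemma 2 holds in $3Q$;
- all $r_-$-clusters of $P\cap3Q$ have diameter below $d/4$;
- $P\cap Q$ has an $r_+$-cluster of diameter at least $d/2$, and $P\cap3Q$ has only one such cluster.

Take $M$ and then $W$ large. By Lemma 2, (P1) and (P2), a block is good with probability arbitrarily close to one. These events have finite range, so good blocks dominate independent site percolation with a fixed density close to one [11].

Partition the torus into rectangles $S$ with sides between $\sqrt L$ and $2\sqrt L$. We have $\Lambda_x^C\le\sum_y2^{-|x-y|}(2+|\mu_y|)^C$. A fourth-moment estimate for this sum of independent variables shows that, with probability tending to one,

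$$
\sum_{x\in S}\Lambda_x^C\le W^{C'}|S|\quad\text{for all }S.\tag{12}
$$

*Upper bound.* Call a site *weak* if it lies in $2Q$ for a good block $Q$ and has distance at least $r_-/2-1$ from $P$. Every path from a good $Q$ to $\partial(2Q)$ contains a weak site. Otherwise the puddles nearest to the path would form a large $r_-$-cluster.

By a Peierls estimate, every path from the central square of side $L/4$ to distance $L/8$ from it meets at least $n_0=cL/d$ weak sites. Let $n(x)$ be the least number of weak sites on a path from that square to $x$, and put $\theta=\min(1,n/n_0)$.

This function changes only on edges touching weak sites, and by at most $1/n_0$. Equations (9) and (12) give $\mathcal E(\theta)\lesssim W^{-r_-}$.

Each of the sets $\{\theta=0\}$ and $\{\theta=1\}$ contains at least $cL^2/d^2$ puddles of good blocks. By Eq. (12), at least half of them have $\Lambda_z\le W^C$. Equation (8) therefore gives $\mathfrak m((\theta-\bar\theta)\mathbf N)\gtrsim L^2$ for every constant $\bar\theta$. Hence $L^2\omega_1^2\lesssim W^{-r_-}$.

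*Lower bound.* In each good block choose a puddle $z_Q$ of its large $r_+$-cluster. By Lemma 2(a), the puddles of adjacent good blocks are joined within $3Q$ by a path on which $\phi_x\phi_y\gtrsim W^{-r_+}$.

For supercritical planar site percolation, the Laplacian on the component of the origin in $[-n,n]^2$ has gap at least $\beta/n^2$ for all large $n$. This holds almost surely when the origin lies in the infinite cluster, with $\beta$ depending only on the density [12]. Centering the box at a suitable block, we obtain a connected set $\mathcal K$ of good blocks with this gap. At density close to one, a Peierls estimate shows that $\mathcal K$ contains at least half the blocks of every $S$.

For any $p$ there is consequently a constant $\bar\theta$ with

$$
\sum_{Q\in\mathcal K}(\theta_{z_Q}-\bar\theta)^2\lesssim L^2W^{r_+}\mathcal E(\theta).
$$

Effective resistances in a rectangle $S$ of the unit lattice are $O(\ln L)$, and $\min\phi\ge L^{-o(1)}$. So the squared oscillation of $\theta$ on $S$ is at most $L^{o(1)}\mathcal E_S(\theta)$, where $\mathcal E_S$ includes only the edges in $S$. With Eq. (12),

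$$
\sum_{x\in S}\Lambda_x^C(\theta_x-\bar\theta)^2\lesssim\sum_{Q\in\mathcal K,\ Q\subset S}(\theta_{z_Q}-\bar\theta)^2+L^{1+o(1)}\mathcal E_S(\theta).
$$

Summing over $S$ and using Eq. (8) gives $\mathfrak m(p-\bar\theta\mathbf N)\lesssim L^2W^{r_+}\mathfrak b(p)$ for large $L$. Hence $L^2\omega_1^2\gtrsim W^{-r_+}$. Both bounds, with Eq. (3), prove (c). ∎

## VI. Conclusion

The scale $e^{-\Gamma}$ controls the FOE in both orders of limits. Taking $W\to\infty$ first, it is the frequency at which soft modes begin to span the system. Taking $L\to\infty$ first, it is the speed of sound. Equation (1) thus replaces the empirical exponential law at strong disorder. Theorem 2 also shows that the mean-field transition reported in Ref. [5] cannot lead to a fully localized quasiparticle phase.

The results concern the FOE, as in Ref. [4], and not the exact many-body spectrum. We have not analyzed the localization of modes above $W^{-C}$. We also do not claim extended states at a fixed nonzero frequency in the infinite plane, so the results are compatible with Ref. [1]. Our error bounds vanish slowly and do not permit a quantitative comparison with data at $W\le15t$.

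## Supplemental Material

### S1. Single-site estimates (Lemma 1)

Let $E(h)$ be the ground energy of $e(n)-hX$, where $X=b+b^\dagger$. Put $F(y)=e(m)-E(\sqrt y)$. At $y=h^2$ we have $\chi^\perp=F'$ and $\chi^\parallel=F'+2yF''$. Also $F'(0)=\chi$.

**(a)** With $\nu=\langle n\rangle$, the inequality $E\le0$ gives

$$
\tfrac U2(\nu^2-\nu)+\mu_x\nu-2h\sqrt\nu\le0,
$$

which is the upper bound. A trial state on the two lowest bare levels gives $F\ge h^2/(g+h)$. Since $F$ is convex in $h$, we have $2\phi=dF/dh\ge F/h$, which is the lower bound.

**(b)** Farhat, Lemm, Périce and Petrat proved that $\chi^\perp$ is strictly decreasing [13]. We need a quantitative version. It follows from convexity of $F'$, which we prove by a Lee–Yang argument in the spirit of Ref. [14].

On polynomials of degree at most $N$, replace $n$ by $\zeta\partial_\zeta$ and $X$ by

$$
X_N=(\partial_\zeta+N\zeta-\zeta^2\partial_\zeta)/\sqrt N .
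$$

A diagonal similarity makes $X_N$ symmetric, with entries $\sqrt{(n+1)(1-n/N)}$. By the variational principle, the lowest eigenvalue $E_N(h)$ of $H_N=e(n)-hX_N$ tends to $E(h)$. The hard-core case is $N=1$.

With $\alpha=\cosh(a/\sqrt N)$ and $\beta=\sinh(a/\sqrt N)$,

$$
(e^{aX_N}f)(\zeta)=(\alpha+\beta\zeta)^N f\!\left(\frac{\alpha\zeta+\beta}{\alpha+\beta\zeta}\right).
$$

For $\mathrm{Re}\,a>0$, the Möbius map sends the closed right half-plane, including infinity, into the open one. If $f$ has no zeros in the open right half-plane, then $e^{aX_N}f$ has degree $N$ and no zeros in the closed one.

The operator $e^{-\tau e(n)}$ preserves this last property. By Laguerre's theorem, $\sum_n\binom Nn e^{-\tau e(n)}\zeta^n$ has only negative zeros. Szegő's composition theorem then keeps all zeros in the left half-plane [15].

By the Trotter formula and Hurwitz's theorem, $Z(h)=(e^{-\tau H_N}1)(0)$ has no zeros with $\mathrm{Re}\,h>0$. It is even and of exponential type, so

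$$
Z=\prod_i(1+h^2/\alpha_i^2)\qquad\text{with real }\alpha_i .
$$

Thus $\tau^{-1}\ln Z$ is concave in $y$ and has a convex derivative. Both properties survive the limits $\tau\to\infty$ and $N\to\infty$, so they hold for $F$. In particular, $\chi^\perp\le\chi$.

By (a), $F'(y)\ge1/(2\lambda)$, while $F'(y')\le1/(4\lambda)$ at some $y'=\lambda^C$. Convexity gives $-F''(y)\ge F'(y)/(2y')$, which is the bound on $\chi^\parallel$.

Finally, the first-order perturbative state, used as a trial state, gives $F(y)\ge y\chi(1-y\chi^2)$. Since $F(y)\le y\chi$,

$$
F'(y)\ge\frac{F(2y)-F(y)}y\ge\chi(1-4y\chi^2).
$$

**(c)** For hard-core bosons the gap is $\sqrt{g^2+4h^2}$, so assume $U<\infty$. We have $X\le2\sqrt{n+1}$ and $e(n)-e(m)\ge g|n-m|$. If $h\le g/(4\sqrt{m+2})$, the Hamiltonian restricted to $n\ne m$ is at least $e(m)+g/2$, so the gap is at least $g/2$. As $m\le C\lambda$, it remains to prove the bound $h\lambda^{-C}$.

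Let $f_n>0$ be the ground-state amplitudes and $I_n=\sqrt{n+1}(f_{n+1}-f_n)$. Then

$$
h(I_n-I_{n-1})=\big[e(n)-E-h(\sqrt n+\sqrt{n+1})\big]f_n .
$$

The bracket is convex in $n$, and $I_{-1}=I_\infty=0$. Hence $f$ increases up to some index $k$ and then decreases. The eigenvalue equation and $E\le0$ give $k\le n_*:=C\lambda^2$, and $f_{n+1}\le f_n/(n+1)$ for $n\ge n_*$.

For a state $f_n\psi_n$, the energy above $E$ is

$$
h\sum_j\sqrt{j+1}\,f_jf_{j+1}(\psi_{j+1}-\psi_j)^2 .
$$

If $\psi_k=0$, Cauchy–Schwarz bounds its squared norm by $\sum_jR_j(\psi_{j+1}-\psi_j)^2$. Here $R_j=\sum|n-k|f_n^2$, summed over those $n$ that the bond $(j,j+1)$ separates from $k$. Unimodality and the tail bound give $R_j\le Cn_*^2f_jf_{j+1}$. Min-max now shows that the gap is at least $h/(Cn_*^2)$. ∎

### S2. Statistics of the puddles (Lemma 2)

**Chemical potential.** Let $\Pi(\mu)$ be minus the averaged Gutzwiller energy per site, and let $\Pi_0$ be its value without hopping. Both are convex, and

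$$
n_0(\mu):=\Pi_0'(\mu)=\sum_{j\ge0}\bar\Phi\big((Uj-\mu)/W\big).
$$

Since $\phi\cdot J\phi\le4\sum_x\langle n_x\rangle$, we have $\Pi_0(\mu)\le\Pi(\mu)\le\Pi_0(\mu+4)$. Difference quotients with step $K>4$ give

$$
(1-4/K)\,n_0(\mu-K+4)\le\tfrac12\le(1+4/K)\,n_0(\mu+K+4).
$$

Taking $K=16$ bounds $\mu$ uniformly in $L$. Taking $K=\sqrt W$ gives $-\mu/W\to s$ in regime I. In regime II it gives

$$
\frac{W\varrho(s)}{Us^2}\to\frac12,\qquad s^2\sim2\ln W .\tag{S1}
$$

**Heavy objects.** As a function of $\mu_x$, $\chi$ diverges as $(j+1)/|\mu_x+Uj|$ at $\mu_x=-Uj$. Give each edge the weight $T_{xy}=\sqrt{\chi_x\chi_y}$, and fix a small $\delta>0$.

*Regime I.* Summing over these singularities gives $\mathbb P(\chi>\tau)\le C/(W\tau)$ for all $\tau$. It also gives $\mathbb P(\chi>\tau)\sim2\sigma/(W\tau)$ as $W,W\tau\to\infty$. Integrating over one of the two factors in $T_{xy}$,

$$
\mathbb P(T_{xy}>a)\sim\frac{(2\sigma)^2\ln W^2}{a^2W^2}=\frac1{2a^2\ell^2}.
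$$

Call an edge *heavy* if $T_{xy}>\delta$. Two given adjacent edges are both heavy with probability $O(W^{-2})=o(\ell^{-2})$. Disjoint edges are independent, so the Chen–Stein theorem [16] gives Poisson convergence of the positions and weights of the heavy edges.

*Regime II.* Let $\tau$ be a fixed multiple of $Ws$. Occupations above $W/\sqrt s$ have probability at most $\varrho(s)e^{-U\sqrt s}=o(\ell^{-2})$. For smaller occupations, the regular part of $\chi$ is $o(\tau)$. By Eq. (S1),

$$
\mathbb P(\chi>\tau)\sim\frac2{W\tau}\sum_j(j+1)\varrho(s+Uj/W)\sim\frac1{U\tau}.
$$

Call the star of four edges at $x$ *heavy* if $\chi_x>\delta^2Ws/4$. The centers are independent and converge to a Poisson process. With probability tending to one, all their neighbors have $\chi\sim1/(Ws)$. The norm of $T$ on such a star is then asymptotic to $(4\chi_x/Ws)^{1/2}$.

Any other edge with $T_{xy}>\delta$ would have one endpoint with $\chi>\delta$ and the other with $\chi>4/(Ws)$. These conditions require $\mu_x<1/\delta$ and $\mu_y<Ws/4$, which together have probability at most $W^{-1-9/16+o(1)}=o(\ell^{-2})$. So no such edge occurs in $Q$, with probability tending to one.

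*Both regimes.* The heavy objects of norm above $a\ge\delta$ have limiting intensity $a^{-2}$ in units of $\ell^{-2}$. Setting $a=1$ proves the Poisson convergence of $P$.

Outside an event of limiting probability $O(M^2\delta)$, the following hold.

- The heavy objects are disjoint and avoid $\partial Q$.
- None has norm within $9\delta$ of one.
- All other edges have $T_{xy}\le\delta$.
- On $Q$, $|\mu_x|\le W\ln W$ and $\chi_x\le W^4$.

We let $\delta\to0$ sufficiently slowly, with $\delta\ge1/\ln W$.

**Proof of (a).** Since $\mathcal B\ge0$, the matrix $J_{xy}(\chi_x^\perp\chi_y^\perp)^{1/2}$ has norm at most one. An object of norm above $1+\delta$ therefore contains a site with $\chi^\perp\le\chi/(1+\delta)$. Lemma 1(b) gives $h\ge W^{-C}$ there, and Lemma 1(a) gives $\phi\ge W^{-C}$. Equation (5) propagates this bound to the puddle and then through $Q$, at a cost $W^{-1-o(1)}$ per step.

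**Proof of (b).** Deleting $P$ removes every heavy object of norm above one. On $Q\setminus P$ we thus have $\|T\|\le1-9\delta+4\delta$. This proves the operator bound. It also shows that $G=\chi^{1/2}(1-T)^{-1}\chi^{1/2}$ has nonnegative entries.

Give each edge the length $\max\{0,\ln(\delta/T_{xy})\}$, and let $\mathsf d$ be the resulting distance. Conjugating $T$ by $e^{\mathsf d(\cdot,y)}$ gives a matrix bounded entrywise by $T+\delta J$, whose norm is at most $1-\delta$. Hence

$$
G_{xy}\le W^Ce^{-\mathsf d(x,y)} .
$$

Fix $\kappa>0$, and let $\pi=\mathbb P(\chi>W^{\kappa-1})$, which tends to zero in both regimes. The probability that some self-avoiding path in $Q$ of $n\ge\ln W$ sites contains $\kappa n$ such sites is at most

$$
|Q|\sum_{n\ge\ln W}(8\pi^\kappa)^n\to0 .
$$

Every edge avoiding these sites has length at least $(1-\kappa)\ln W-\ln\ln W$. Letting $\kappa\to0$ slowly gives $\mathsf d(x,y)\ge(|x-y|-o(\ell))\ln W$, which proves (b). ∎

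## References

[1] K. G. Singh and D. S. Rokhsar, arXiv:cond-mat/9307039.

[2] J. P. Álvarez Zúñiga and N. Laflorencie, arXiv:1304.7636.

[3] M. Puschmann, J. C. Getelina, J. A. Hoyos and T. Vojta, arXiv:2101.11065.

[4] A. Geißler and G. Pupillo, arXiv:1909.09247.

[5] A. Geißler, arXiv:2011.10104.

[6] I. F. Herbut, arXiv:cond-mat/9902305.

[7] V. Ambegaokar, B. I. Halperin and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).

[8] A. Amir, Y. Oreg and Y. Imry, Phys. Rev. Lett. **105**, 070601 (2010); C. Monthus and T. Garel, arXiv:1010.1627.

[9] S. Mertens and C. Moore, arXiv:1209.4936.

[10] M. Penrose, *Random Geometric Graphs* (Oxford, 2003), Ch. 10.

[11] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[12] P. Mathieu and E. Remy, arXiv:math/0301213, Sec. 1.4.

[13] S. Farhat, M. Lemm, D. Périce and S. Petrat, arXiv:2612.31448.

[14] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

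[15] Q. I. Rahman and G. Schmeisser, *Analytic Theory of Polynomials* (Oxford, 2002), Chs. 3 and 5.

[16] R. Arratia, L. Goldstein and L. Gordon, Ann. Probab. **17**, 9 (1989).
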